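\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\L}{\mathbb L}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Centralizers and the mixed Tate property]{Centralizers, the mixed Tate property and the motivic class of the classifying stack of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scavia proved that the Ekedahl invariants of a finite group $G$ are trivial when $BG$ is mixed Tate. We weaken the hypothesis and strengthen the conclusion until they become equivalent. The $\ell$-adic Ekedahl invariants of the centralizers of all abelian $\ell$-subgroups of $G$ are trivial if and only if $BG$ is built from Chow motives with torsion-free $\ell$-adic cohomology. A similar criterion characterizes the mixed Tate property up to phantom motives. The centralizers cannot be omitted: for every prime $\ell$ there is an $\ell$-group $G$ with $\set{BG}=1$ such that $BG$ is stably rational but not mixed Tate. This gives a negative answer to a question of Totaro.
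\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, and let $G$ be a finite group. The classifying stack $BG$ has a class $\set{BG}$ in Ekedahl's ring $K_0(\on{Stacks}_k)$ \cite{Ek1}, and a motive with compact support, defined by Totaro \cite{To}. Totaro asked whether the following six properties of $BG$ are equivalent: (1) stable rationality, (2) triviality of the birational motive, (3) the equality $\set{BG}=1$, (4) the weak Chow--K\"unneth property, (5) the Chow--K\"unneth property, (6) the mixed Tate property. One has $(1)\Rightarrow(2)$ and $(6)\Rightarrow(5)\Rightarrow(4)\Rightarrow(2)$.

Fix a prime $\ell$, and let $K_0(\on{Mod}_{\Z_\ell})$ be the Grothendieck group of finitely generated $\Z_\ell$-modules with respect to direct sums. Ekedahl defined homomorphisms
\[H^i_\ell:K_0(\on{Stacks}_k)\to K_0(\on{Mod}_{\Z_\ell}),\qquad \set{X}/\L^m\mapsto[H^{i+2m}(X,\Z_\ell)],\]
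where $X$ is smooth and projective and $\L=\set{\A^1}$. We say that the Ekedahl invariants of $G$ are \emph{trivial at $\ell$} if $H^0_\ell(\set{BG})=[\Z_\ell]$ and $H^i_\ell(\set{BG})=0$ for $i\neq0$. As evidence for the equivalence of (3) and (6), Scavia \cite[Theorem 1.1]{Sc1} proved that this holds whenever $BG$ is $\Z_\ell$-mixed Tate. His proof shows that in this case $\nu(\set{BG})=1$, where $\nu$ is the natural map to the localized Grothendieck ring of Chow motives with coefficients in $\Z_\ell$.

We extend this theorem to an equivalence. The key is to consider, together with $G$, all the groups in
\[\mc C_\ell(G):=\set{C_G(A): A\subseteq G\text{ an abelian $\ell$-subgroup}}.\]
Choose an embedding $G\subseteq\GL_d$. We say that $BG$ is \emph{built from} a collection $\mc P$ of Chow motives if $M^c(\GL_d/G)$ lies in the thick triangulated subcategory generated by the Tate twists of $\Z_\ell$ and of the members of $\mc P$. This does not depend on the embedding. By \cite[Theorem 7.2, Corollary 8.15]{To}, $BG$ is $\Z_\ell$-mixed Tate exactly when one can take $\mc P=\emptyset$. A \emph{phantom} is a Chow motive whose cohomology with coefficients in $\Z_\ell$ vanishes. We also use the homomorphisms $Z^j_\ell$, defined like $H^{2j}_\ell$ but with the cokernel of the cycle map in place of cohomology. They are $\ell$-adic variants of the invariants of \cite{Sc2}.

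\begin{thm}\label{main}
Let $G$ be a finite group, and let $\ell$ be a prime.
\begin{enumerate}[label=(\alph*)]
\item The Ekedahl invariants of every $C\in\mc C_\ell(G)$ are trivial at $\ell$ if and only if $BG$ is built from Chow motives with torsion-free $\ell$-adic cohomology.
\item The stack $BG$ is built from phantoms if and only if, for every $C\in\mc C_\ell(G)$, the Ekedahl invariants of $C$ are trivial at $\ell$ and $Z^j_\ell(\set{BC})=0$ for all $j$.
\item If $BG$ is $\Z_\ell$-mixed Tate, then for every $C\in\mc C_\ell(G)$ the stack $BC$ is $\Z_\ell$-mixed Tate and $\nu(\set{BC})=1$.
\item Conversely, suppose that $\nu(\set{BC})=1$ for every $C\in\mc C_\ell(G)$. Then $BG$ is built from a single phantom $P$ whose class in the localized Grothendieck ring is zero, and $BG$ is $\Z_\ell$-mixed Tate if and only if $P=0$.
\end{enumerate}
\end{thm}

The motivic Bass conjecture predicts that Chow groups over finitely generated fields are finitely generated; see \cite[Section 3]{To}. A weak form of it forces $P=0$.

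\begin{cor}\label{bass}
Assume that $CH^*(X)/\ell$ is finite for every smooth projective variety $X$ over a finitely generated field of characteristic zero. Then $BG$ is $\Z_\ell$-mixed Tate if and only if $\nu(\set{BC})=1$ for all $C\in\mc C_\ell(G)$. In particular, the equalities $\set{BC}=1$ for all $C\in\mc C_\ell(G)$ then imply that $BG$ is $\Z_\ell$-mixed Tate.
\end{cor}

The class of $BG$ alone is not enough, so (3) and (6) are not equivalent.

\begin{thm}\label{example}
For every prime $\ell$ there is a finite $\ell$-group $G$ such that $\set{BG}=1$ in $K_0(\on{Stacks}_k)$ and $BG$ is stably rational, but $BG$ is not mixed Tate. In fact, $BG$ has properties (1), (2), (3) and none of (4), (5), (6).
\end{thm}

Scavia deduced from his theorem that groups of order $\ell^3$ have trivial Ekedahl invariants, which Martino \cite{Ma} had conjectured for Heisenberg groups. We strengthen this application in two ways.

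\begin{thm}\label{index}
Let $S$ be an $\ell$-group with an abelian subgroup of index at most $\ell$, for example a group of order dividing $\ell^4$.
\begin{enumerate}[label=(\alph*)]
\item We have $\set{BS}=1$ in $K_0(\on{Stacks}_k)$.
\item If $S$ is a Sylow $\ell$-subgroup of $G$, then the Ekedahl invariants of every $C\in\mc C_\ell(G)$ are trivial at $\ell$.
\end{enumerate}
\end{thm}

Two questions remain open. We do not know whether (6) implies (3) in $K_0(\on{Stacks}_k)$ itself, and we cannot remove the finiteness assumption from Corollary \ref{bass}. The three theorems are unconditional.

Theorem \ref{main} rests on a purity statement, Theorem \ref{purity}. It provides finitely many Chow motives which generate the same category as $BG$, and whose classes span the same module as the classes of the centralizers. In a mixed motive, cohomology groups may cancel in the Grothendieck group. In a Chow motive they cannot, and this gives the converse implications.

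Section \ref{prelim} collects facts about motives, and Section \ref{torus} treats torus actions. Theorem \ref{main} and Corollary \ref{bass} are proved in Section \ref{sec-main}, and Theorems \ref{example} and \ref{index} in Section \ref{sec-ex}.

\subsection*{Notation}
A variety is a reduced quasi-projective $k$-scheme, not necessarily connected. We put $\Lambda:=\Z[\L,\L^{-1},(\L^n-1)^{-1}:n\geq1]$, so that $K_0(\on{Stacks}_k)=\Lambda\otimes_{\Z[\L]}K_0(\on{Var}_k)$ by \cite{Ek1}. A \emph{good quotient} for an action of a torus $T$ on $Y$ is an invariant affine morphism $q:Y\to X$ with $(q_*\mc O_Y)^T=\mc O_X$.

\section{Preliminaries}\label{prelim}

\subsection{Motives}
We work in Voevodsky's category $\on{DM}(k;R)$; see \cite{Vo} and \cite[Section 5]{To}. The ring $R$ is $\Z_\ell$ unless we specify $\F_\ell$ or $\Q_\ell$. The motives $M(X)$ and $M^c(X)$ of a variety are geometric, hence compact, and they agree if $X$ is projective. We use the localization and Mayer--Vietoris triangles and the projective bundle formula. We have $M^c(X)\cong M(X)^\vee(n)[2n]$ if $X$ is smooth of pure dimension $n$, and $M^c(E)\cong M^c(X)(n)[2n]$ if $E\to X$ is a Zariski-locally trivial $\A^n$-bundle. The latter applies to torsors under unipotent groups.

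For geometric motives $M$ and $M'$,
\begin{equation}\label{vanish}
\on{Hom}(M,M'(n)[2n])=0\qquad\text{for }n\gg0.
\end{equation}
Indeed, by duality and d\'evissage this reduces to the vanishing of $H^{2n+i}(Z,R(n))$ for smooth $Z$ and $n+i>\dim Z$.

If $\mc S$ is a collection of geometric motives, let $\ang{\mc S}$ be the smallest thick triangulated subcategory which contains $R$ and $\mc S$ and is stable under all Tate twists. For a variety $X$ we write $\ang X:=\ang{M^c(X)}$. The next lemma adapts results of \cite[Section 8]{To} on mixed Tate motives.

\begin{lemma}\label{torsor}
Let $L$ be a product of general linear groups, and let $E\to X$ be an $L$-torsor. Then $\ang E=\ang X$.
\end{lemma}

\begin{proof}
Let $B\subseteq L$ be a Borel subgroup, with unipotent radical $U$. The maps $E\to E/U\to E/B\to X$ are a $U$-torsor, a torsor under a split torus, and an iterated projective bundle. We may thus assume that $L=\Gm$.

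Then $E$ is the complement of the zero section in a line bundle $\mc L$. Let $E_n$ be the complement of the zero section in $\mc L^{\oplus n}$. There is a distinguished triangle
\[M^c(X)\to M^c(X)(n)[2n]\to M^c(E_n).\]
The case $n=1$ gives $\ang E\subseteq\ang X$. For large $n$, (\ref{vanish}) gives $\ang X\subseteq\ang{E_n}$. Finally $\ang{E_n}\subseteq\ang E$, because $E_j\setminus E_{j-1}\cong E\times\A^{j-1}$.
\end{proof}

If a finite group $H$ embeds in two such groups $L$ and $L'$, then $(L\times L')/H$ is an $L'$-torsor over $L/H$ and an $L$-torsor over $L'/H$. Hence $\ang{BH}:=\ang{L/H}$ depends only on $H$. Moreover $\set{L/H}=\set L\set{BH}$, and $\set L$ is a unit of $\Lambda$; see \cite[Section 1]{Ek2}.

\begin{lemma}\label{quotient}
Let a finite group $\Gamma$ act on a variety $X$, and assume that $|\Gamma|\in R^\times$. Then $M(X/\Gamma)$ and $M^c(X/\Gamma)$ are the $\Gamma$-invariant summands of $M(X)$ and $M^c(X)$.
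\end{lemma}

\begin{proof}
These motives are defined by the presheaves that send a smooth connected $S$ to the cycles on $S\times X$ whose components are dominant and finite, respectively quasi-finite, over $S$. The prime cycles on $S\times X/\Gamma$ correspond to the $\Gamma$-orbits of prime cycles on $S\times X$, and the multiplicities occurring in the push-forward divide $|\Gamma|$. So the statement already holds for the presheaves.
\end{proof}

\begin{lemma}\label{weights}
Let $R=\Z_\ell$ or $\Q_\ell$.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is projective and $M(X)$ is a summand of $M(X')$ for a smooth variety $X'$, then $M(X)$ is a Chow motive.
\item Let $\mc P$ be a class of Chow motives which contains $R$ and is closed under finite sums, summands and the twists $(j)[2j]$. Then every Chow motive in $\ang{\mc P}$ belongs to $\mc P$.
\end{enumerate}
\end{lemma}

\begin{proof}
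(a) Chow motives form the heart of a weight structure on geometric motives \cite[Section 6.5]{Bo2}. Motives with compact support lie in one half of it, and motives of smooth varieties in the other \cite[Corollary 1.14]{Wi}. Both halves are closed under summands.

(b) We have $\on{Hom}(N,N'[j])=0$ for Chow motives $N,N'$ and $j>0$. By \cite[Corollary 2.1.2]{BS}, the category $\ang{\mc P}$ has a weight structure with heart $\mc P$. Its halves are generated under extensions and summands by the $\mc P[j]$ with $j\geq0$, respectively $j\leq0$. A Chow motive $N\in\ang{\mc P}$ satisfies $\on{Hom}(N,\mc P[j])=\on{Hom}(\mc P[-j],N)=0$ for $j>0$. Each half is characterized by the corresponding orthogonality condition \cite[Proposition 1.3.3]{Bo2}, so $N$ lies in the heart.
\end{proof}

\subsection{The invariants}
Let $\on{Mot}$ be the category of Chow motives with coefficients in $\Z_\ell$. Its Grothendieck ring coincides with that of geometric motives \cite[Corollary 6.4.3]{Bo1}. As in \cite[Section 4]{Sc1}, the rule $\set X\mapsto[M^c(X)]$ therefore defines a ring homomorphism
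\[\nu:K_0(\on{Stacks}_k)\to K:=\Lambda\otimes_{\Z[\L]}K_0(\on{Mot}).\]
For $N\in\on{Mot}$, let $H^i(N)$ be its cohomology with coefficients in $\Z_\ell$, and let $Z^j(N)$ be the cokernel of the cycle map $\on{Hom}(N,\Z_\ell(j)[2j])\to H^{2j}(N)$. Embed $\Lambda$ in $\Z(\!(t^{-1})\!)$ by $\L\mapsto t^2$. The formulas
\[e(N)=\sum_i[H^i(N)]t^i,\qquad z(N)=\sum_j[Z^j(N)]t^{2j}\]
define $\Lambda$-linear maps $e,z:K\to K_0(\on{Mod}_{\Z_\ell})(\!(t^{-1})\!)$. The coefficient of $t^i$ in $e\circ\nu$ is $H^i_\ell$, as one checks on smooth projective varieties. We define $Z^j_\ell$ as the coefficient of $t^{2j}$ in $z\circ\nu$.

The group $K_0(\on{Mod}_{\Z_\ell})$ is free on $[\Z_\ell]$ and the $[\Z/\ell^n]$. By \cite[Theorem 5.1]{Ek2}, for every finite group $H$,
\begin{equation}\label{rank}
\text{the coefficient of $[\Z_\ell]$ in $e(\nu\set{BH})$ is $1$,}
\end{equation}
and $H^{-2}_\ell(\set{BH})$ is the class of the dual of the $\ell$-primary unramified Brauer group of $BH$.

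\section{Torus actions}\label{torus}

Let a torus $T$ act on a smooth variety $Y$. A \emph{stratum} of $(Y,T)$ is a connected component of $Y^A$, where $A\subseteq T$ is a finite $\ell$-subgroup, possibly trivial. Let $\mc D(Y,T)$ be the category $\ang{\mc S}$, where $\mc S$ consists of the motives $M^c$ of the strata. Let $\mc K(Y,T)\subseteq K$ be the $\Lambda$-span of their classes.

If $D\subseteq T$ has order $\ell$, there is a cocharacter $\lambda$ of $T$ which restricts to an isomorphism $\mu_\ell\to D$. Let $\mu_\ell$ act on $Y$ through $\lambda$, and on affine spaces and on $\Gm$ by inverse scalars. Then
\begin{equation}\label{untwist}
(Y\times\Gm)/\mu_\ell\xrightarrow{\sim}Y\times\Gm,\qquad(y,s)\mapsto(\lambda(s)y,s^\ell).
\end{equation}

\subsection{Fixed loci}
We begin with a motivic form of an Euler class argument of Duflot \cite{Du}. For Chow rings, see Hemminger \cite{He}.

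\begin{prop}\label{smith}
With coefficients in $\F_\ell$, we have $M^c(Y^A)\in\ang Y$ for every finite $\ell$-subgroup $A\subseteq T$.
\end{prop}

\begin{proof}
If $D\subseteq A$ has order $\ell$, then $T/D$ acts on the smooth variety $Y^D$, and $Y^A=(Y^D)^{A/D}$. By induction we may assume that $A=D$. We may also assume that $Y$ is connected. Let $F$ be a component of $Y^D$, of codimension $c$. Put
\[Q:=(\A^{c+1}\setminus0)/\mu_\ell,\qquad Y_1:=(Y\times(\A^{c+1}\setminus0))/\mu_\ell.\]
Both are smooth. By (\ref{untwist}), the cell decomposition of $\P^c$ cuts $Y_1$ into pieces $Y\times\Gm\times\A^j$. Hence $\ang{Y_1}\subseteq\ang Y$.

The $\Gm$-torsor $Q\to\P^c$ has first Chern class divisible by $\ell$. By the Gysin triangle, the fundamental class of $\P^c$ lifts to a map $\xi:\F_\ell(c)[2c]\to M(Q)$. Let $h$ be the pull-back to $Q$ of the hyperplane class. Then $h^c\circ\xi=1$, and $h^j\circ\xi=0$ for $j<c$.

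The normal bundle of $i:F\times Q\hookrightarrow Y_1$ is a sum of bundles $N_a\boxtimes\mc O(a)$ with $\ell\nmid a$, where the $N_a$ are the eigenbundles of the normal bundle of $F$ in $Y$. Its top Chern class is therefore $\sum_{j\leq c}\epsilon_j\times h^j$, with $\epsilon_j\in CH^{c-j}(F)/\ell$ and $\epsilon_c\in\F_\ell^\times$. Consider the composition
\begin{multline*}
M(F)(c)[2c]\xrightarrow{1\otimes\xi}M(F\times Q)\xrightarrow{i_*}M(Y_1)\\
\xrightarrow{i^*}M(F\times Q)(c)[2c]\to M(F)(c)[2c].
\end{multline*}
By the self-intersection formula \cite[Section 4]{De}, $i^*i_*$ is multiplication by the top Chern class. So the composition is the unit $\epsilon_c$, and $M(F)(c)[2c]$ is a summand of $M(Y_1)$. Dualizing gives $M^c(F)\in\ang{Y_1}$.
\end{proof}

\subsection{Stabilizers of order prime to $\ell$}
We return to coefficients in $\Z_\ell$. Call $(Y,T)$ \emph{admissible} if $Y$ is smooth, all stabilizers are finite, and there is a good quotient $Y\to X$ with $X$ projective. All orbits are then closed.

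\begin{lemma}\label{tame}
Let $(Y,T)$ be admissible, with $Y$ connected and all stabilizers of order prime to $\ell$. Let $r=\dim T$. Then $N:=M(X)$ is a Chow motive, and
\[\ang Y=\ang N,\qquad\nu\set Y=(\L-1)^r[N],\qquad N^\vee\in\ang N.\]
\end{lemma}

\begin{proof}
Only finitely many stabilizers occur, so they all lie in $\Gamma:=T[m]$ for some $m$ prime to $\ell$. Then $T/\Gamma$ acts on $Y/\Gamma$ with trivial stabilizers, and $Y/\Gamma\to X$ is a $T/\Gamma$-torsor \cite{Lu}.

If $\zeta^m=1$, the points $\zeta$ and $1$ define the same map $\Z_\ell\to M(\Gm)$, since the difference is $\zeta\otimes1=0$ in $k^\times\otimes\Z_\ell$. It follows that $\Gamma$ acts trivially on $M(Y)$, and by duality on $M^c(Y)$. By Lemma \ref{quotient}, $M^c(Y)\cong M^c(Y/\Gamma)$. Together with Lemma \ref{torsor}, this proves the first two formulas.

Let $V_n:=(\A^n\setminus0)^r$, with the free action of $T\cong\Gm^r$. The variety $Y_n:=(Y\times V_n)/T$ is smooth. We claim that
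\[\on{hocolim}_nM(Y_n)\to M(X)\]
is an isomorphism. By Mayer--Vietoris, it is enough to check this over an open $X_0\subseteq X$ on which the torsor is trivial. The preimage of $X_0$ in $Y$ then maps equivariantly to $T/\Gamma$. Let $\Sigma$ be the fiber over the identity. We have $X_0=\Sigma/\Gamma$, and the preimage of $X_0$ in $Y_n$ is $(\Sigma\times V_n)/\Gamma$. The claim follows from Lemma \ref{quotient}, because $\on{hocolim}_nM(V_n)=\Z_\ell$.

As $N$ is compact, it is a summand of some $M(Y_n)$. By Lemma \ref{weights}(a), it is a Chow motive. Its dual is a summand of a twist of $M^c(Y_n)$, and $\ang{Y_n}=\ang{Y\times V_n}\subseteq\ang Y$.
\end{proof}

\subsection{Removing the other stabilizers}
The following construction is a birational cobordism in the sense of W{\l}odarczyk \cite{Wl}. On quotient stacks it performs a weighted blow-up with weights smaller than $\ell$, and then undoes an $\ell$-th root construction. It is an $\ell$-local substitute for Bergh's destackification \cite{Be}, chosen so that we keep control of all strata.

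If $(Y,T)$ is admissible and nonempty, let $m$ be the largest order of an $\ell$-subgroup of $T$ with a fixed point, and let $m'$ be the number of such subgroups of order $m$. We call $(m,m')$ the \emph{complexity}, and order complexities lexicographically. The empty variety has complexity $(0,0)$.

\begin{lemma}\label{modify}
Let $(Y,T)$ be admissible, with $m>1$. There are admissible pairs $(Y',T')$ and $(F,\overline T)$ of smaller complexity such that
\[\mc D(Y,T)=\ang{\mc D(Y',T'),\mc D(F,\overline T)},\qquad\mc K(Y,T)=\mc K(Y',T')+\mc K(F,\overline T).\]
\end{lemma}

\begin{proof}
Choose a subgroup $A_0$ of order $m$ with a fixed point, and $D\subseteq A_0$ of order $\ell$. Put $F:=Y^D$ and $\overline T:=T/D$. The pair $(F,\overline T)$ is admissible of smaller complexity, and its strata are strata of $(Y,T)$.

\emph{Step 1: the cobordism.} Let $W^\circ:=(Y\times\Gm)/\mu_\ell$, with the action of the torus $T':=(T\times\Gm)/\mu_\ell$. The second factor gives a subgroup $\Gm\subseteq T'$ with quotient $\overline T$. By (\ref{untwist}), the pair $(W^\circ,T')$ is isomorphic to $(Y\times\Gm,T\times\Gm)$ with the product action. Hence it has the same $\mc D$ and $\mc K$ as $(Y,T)$.

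On $Y/D$, decompose the direct image of $\mc O_Y$ into $\mu_\ell$-eigensheaves $\mc O_j$, $j\in\Z/\ell$. Then $W^\circ=\on{Spec}\bigoplus_{n\in\Z}\mc O_ns^n$ over $Y/D$. Put $u:=s^{-\ell}$ and
\[\mc R:=\mc O_0[u,\mc O_1s,\dots,\mc O_{\ell-1}s^{\ell-1}],\qquad W:=\on{Spec}\mc R.\]
The torus $T'$ acts on $W$, its subgroup $\Gm$ acts through the grading by powers of $s$, and $W^\circ=\set{u\neq0}$.

We show that $W$ is smooth. If $y\notin F$, some $f\in\mc O_j$ with $0<j<\ell$ is nonzero at $y$. Since $(fs^j)^\ell u^j=f^\ell$, we have $W=W^\circ$ over the complement of $F$. The formation of $\mc R$ commutes with \'etale base change on $Y/D$. So near $F$, Luna's slice theorem \cite{Lu} lets us replace $Y$ by a representation of $\mu_\ell$, with coordinates $x_i\in\mc O_{a_i}$ and $0\leq a_i<\ell$. For a monomial $\prod x_i^{n_i}\in\mc O_j$ with $0\leq j<\ell$, the integer $(\sum a_in_i-j)/\ell$ is nonnegative. Therefore $\mc R$ is the polynomial ring in $u$ and the $x_is^{a_i}$. This proves smoothness. It also shows that the projection to $Y/D$ identifies $W^{\Gm}$ with $F$.

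Let $S_+:=\set{u=0}$, and let $S_-$ be the common zero locus of the $\mc O_js^j$ with $0<j<\ell$. These are the sets of points whose $\Gm$-orbit has a limit at $0$, respectively at $\infty$. In both cases the limit map is the projection to $F\subseteq Y/D$. We set
\[Y':=W\setminus S_-.\]

\emph{Step 2: stabilizers.} The variety $Y'$ is the union of $Y'\cap W^\circ\cong(Y\setminus F)\times\Gm$ and $S_+\setminus F$. On the first part the stabilizers are those of $Y\setminus F$, and none contains $A_0$. At a point of the second part, some $fs^j$ with $0<j<\ell$ is nonzero. Its stabilizer thus meets $\Gm$ in a subgroup of $\mu_j$, and maps to the stabilizer in $\overline T$ of a point of $F$. So it is finite, and its $\ell$-part has order at most $m/\ell$. Hence the complexity decreases.

\emph{Step 3: the quotient.} Let $X$ be the quotient of $Y$. The morphism $W\to X$ is a good quotient for $T'$. Choose a character $\theta$ of $T'$ of positive degree on $\Gm$. We claim that $Y'$ is the $\theta$-semistable locus of $W$ over $X$. We may work over an affine open of $X$.

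Semistable points lie outside $S_-$. Conversely, let $w\in Y'$, with image $y\in Y/D$. There is a $T'$-eigenfunction $f$ with $f(w)\neq0$ whose weight $\psi$ has positive degree on $\Gm$. Choose $a,b>0$ such that $a\theta-b\psi$ is a character of $\overline T$ which is trivial on the finite stabilizer of $y$. As the orbit of $y$ is closed, some $f'\in\mc O_0$ of this weight is nonzero at $y$. Then $f^bf'$ has weight $a\theta$ and is nonzero at $w$. This proves the claim. So $Y'$ has a good quotient which is projective over $X$, and $(Y',T')$ is admissible.

\emph{Step 4: strata.} Let $Z$ be a stratum of $(W,T')$. It is smooth and irreducible, and $Z^{\Gm}=Z\cap F$ is a disjoint union of strata of $(F,\overline T)$. By the theorem of Bia{\l}ynicki-Birula \cite[Theorem 4.1]{BB}, each of $Z\cap S_\pm$ is a disjoint union of Zariski-locally trivial affine space bundles over these strata. Thus
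\[Z\cap W^\circ=Z\setminus S_+,\qquad Z,\qquad Z\cap Y'=Z\setminus S_-\]
have the same class modulo $\mc K(F,\overline T)$, and the restriction maps from $M^c(Z)$ to the other two motives have cones in $\mc D(F,\overline T)$. As $Z$ varies, the nonempty $Z\cap W^\circ$ and $Z\cap Y'$ run through all the strata of $(W^\circ,T')$ and $(Y',T')$. Both equalities follow.
\end{proof}

Induction on the complexity, starting from Lemma \ref{tame}, now gives the following.

\begin{prop}\label{pure}
For every admissible pair $(Y,T)$ there are Chow motives $N_1,\dots,N_n$ with $N_i^\vee\in\ang{N_i}$ such that
\[\mc D(Y,T)=\ang{N_1,\dots,N_n},\qquad\mc K(Y,T)=\sum_i\Lambda[N_i].\]
\end{prop}

\section{Proof of Theorem \ref{main}}\label{sec-main}

\begin{thm}\label{purity}
Let $G$ be a finite group. There are Chow motives $N_1,\dots,N_n$ with coefficients in $\Z_\ell$, satisfying $N_i^\vee\in\ang{N_i}$, such that:
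\begin{enumerate}[label=(\roman*)]
\item $\ang{BG}=\ang{N_1,\dots,N_n}$, and this category contains $\ang{BC}$ for all $C\in\mc C_\ell(G)$;
\item the classes $[N_i]$ span the same $\Lambda$-submodule of $K$ as the classes $\nu\set{BC}$ with $C\in\mc C_\ell(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
Embed $G$ in $\GL_d$. Let $T$ be the diagonal torus and $U$ the upper unitriangular group. Since $U$ is torsion-free, $G$ acts freely on $\widetilde Y:=\GL_d/U$. The torus $T$ acts on the right on the smooth variety $Y:=G\backslash\widetilde Y$, with finite stabilizers and projective good quotient $G\backslash\GL_d/TU$. So $(Y,T)$ is admissible. As $G\backslash\GL_d\to Y$ is a $U$-torsor, $\ang Y=\ang{BG}$. Let the $N_i$ be given by Proposition \ref{pure}.

We determine the strata. Let $A\subseteq T$ be a finite $\ell$-subgroup. The preimage of $Y^A$ in $\widetilde Y$ is the disjoint union, over the homomorphisms $\rho:A\to G$, of the closed subvarieties
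\[\widetilde Y_\rho:=\set{gU:\ g^{-1}\rho(a)g\in aU\text{ for all }a\in A}.\]
The group $G$ permutes them by conjugating $\rho$. Any two sections of $AU\to A$ are conjugate under $U$. Hence every point of $\widetilde Y_\rho$ has a representative $g$ with $g^{-1}\rho(a)g=a$ for all $a$. Therefore $\widetilde Y_\rho$, if nonempty, is a single orbit $L/U_L$ of the centralizer $L$ of $\rho(A)$ in $\GL_d$. Here $L$ is a product of general linear groups and $U_L$ is unipotent. So the strata are the varieties
\[Y_\rho=C\backslash L/U_L,\qquad C=C_G(\rho(A)).\]
We have $\ang{Y_\rho}=\ang{BC}$, and $\set{Y_\rho}$ is $\set{BC}$ times a unit of $\Lambda$. Every $C\in\mc C_\ell(G)$ occurs, because abelian subgroups of $G$ are diagonalizable. This proves (ii). For (i), it remains to show that $M:=M^c(Y_\rho)$ lies in $\ang Y$.

Let $\mc L$ be the localizing subcategory generated by $\ang Y$. Apply the forgetful functor $\on{DM}(k;\F_\ell)\to\on{DM}(k;\Z_\ell)$ to Proposition \ref{smith}. We find that the cone $M/\ell$ lies in $\mc L$, and hence so does every $M/\ell^j$. By Lemma \ref{quotient}, $M[1/\ell]$ is a summand of $M^c(L/U_L)[1/\ell]$. The latter is mixed Tate, so it lies in $\mc L$. The triangle
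\[M\to M[1/\ell]\to\on{hocolim}_jM/\ell^j\]
shows that $M\in\mc L$. A compact object in the localizing subcategory generated by a set of compact objects lies in the thick subcategory that they generate \cite[Lemma 2.2]{Ne}. Thus $M\in\ang Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let the $N_i$ be as in Theorem \ref{purity}. Consider three classes of Chow motives:
\begin{itemize}
\item $\mc P_0$, the finite sums of motives $\Z_\ell(j)[2j]$;
\item $\mc P_1$, the motives with torsion-free cohomology;
\item $\mc P_2$, the members of $\mc P_1$ with no odd cohomology and with all $Z^j$ zero.
\end{itemize}
Each satisfies the hypothesis of Lemma \ref{weights}(b). For $\mc P_0$, this is because cohomology is an anti-equivalence from $\mc P_0$ to the category of finitely generated graded free $\Z_\ell$-modules. By that lemma and Theorem \ref{purity}(i),
\begin{equation}\label{criterion}
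BG\text{ is built from }\mc P_a\iff N_i\in\mc P_a\text{ for all }i.
\end{equation}

(a) The $N_i$ lie in $\mc P_1$ if and only if no class $[\Z/\ell^n]$ occurs in any $e(N_i)$. By Theorem \ref{purity}(ii), this holds if and only if no such class occurs in any $e(\nu\set{BC})$. By (\ref{rank}), the last condition says that $e(\nu\set{BC})=[\Z_\ell]$ for all $C\in\mc C_\ell(G)$.

(b) Phantoms belong to $\mc P_2$. If $BG$ is built from them, then $z(N_i)=0$ by (\ref{criterion}), and so $z(\nu\set{BC})=0$ for all $C$. The Ekedahl invariants are trivial by (a).

Conversely, assume that $e(\nu\set{BC})=[\Z_\ell]$ and $z(\nu\set{BC})=0$ for all $C$. Then $e(N_i)\in\Lambda\cdot[\Z_\ell]$ and $z(N_i)=0$, so $N_i\in\mc P_2$. Since $N_i^\vee\in\ang{N_i}$, Lemma \ref{weights}(b) gives $N_i^\vee\in\mc P_2$ as well. Choose bases of cycle classes for the cohomology of $N_i$ and of $N_i^\vee$. By Poincar\'e duality, they give morphisms
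\[E_i'\to N_i\to E_i,\qquad E_i,E_i'\in\mc P_0,\]
which are isomorphisms on cohomology. Their composition is then an isomorphism. Hence $N_i\cong E_i\oplus P_i$ for a phantom $P_i$, and $\ang{BG}=\ang P$ with $P:=\bigoplus_iP_i$.

(c) If $BG$ is $\Z_\ell$-mixed Tate, so is every $BC$, by Theorem \ref{purity}(i). Moreover $N_i\in\mc P_0$, so $\nu\set{BC}=f\cdot1$ for some $f\in\Lambda$. By (\ref{rank}), $f=1$.

(d) The assumption implies the conditions in (b), so we obtain $P$ as above. By Theorem \ref{purity}(ii), $[P]=f\cdot1$ for some $f\in\Lambda$. Since $e(P)=0$, we have $f=0$. Finally, $BG$ is $\Z_\ell$-mixed Tate if and only if $P\in\mc P_0$, and the only phantom in $\mc P_0$ is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bass}]
We show that the motive $P$ of Theorem \ref{main}(d) is zero. There is a nonzero $f\in\Z[\L]$ with $f(\L)[P]=0$ in $K_0(\on{Mot})$. The same relation holds for the reduction $\overline P$ of $P$ to coefficients in $\F_\ell$. It is expressed by finitely many varieties, cycles and rational equivalences. So it holds for a model $\overline P_0$ of $\overline P$ over a finitely generated subfield $k_0\subseteq k$.

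By assumption, the category of Chow motives over $k_0$ with coefficients in $\F_\ell$ has finite Hom sets. Being idempotent complete, it satisfies the Krull--Schmidt theorem. By (\ref{vanish}), which holds over $k_0$ too, twisting acts freely on the isomorphism classes of indecomposable objects. The Grothendieck group is thus free over $\Z[\L^{\pm1}]$, and nonzero objects have nonzero classes. Hence $\overline P_0=0$, which gives $\on{id}_P\in\ell\on{End}(P)$.

With coefficients in $\Q_\ell$, the motive $M^c(\GL_d/G)$ is mixed Tate by Lemma \ref{quotient}. By Lemma \ref{weights}(b), $P\otimes\Q_\ell$ is a sum of motives $\Q_\ell(j)[2j]$. It has no cohomology, so it is zero. Thus $\on{id}_P$ is also killed by a power of $\ell$, and $P=0$.
\end{proof}

\section{Proof of Theorems \ref{example} and \ref{index}}\label{sec-ex}

Let $H$ be a finite group, let $\Omega$ be a finite $H$-set, and let $T:=\Gm^\Omega$. Computing motivic classes through isogenies of such tori is a method of Ekedahl \cite[Section 3]{Ek2}. It was applied to semidirect products by Martino and Scavia \cite{MS}, to whom identities such as (\ref{wreath}) below are due. We include a proof of the form we need.

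\begin{lemma}\label{isogeny}
There are a variety $B'$ with a free action of $H$ and a unit $c\in\Lambda$ such that, for every finite $H$-stable subgroup $A\subseteq T$,
\[\set{B(A\rtimes H)}=c\,\set{(T/A\times B')/H}.\]
\end{lemma}

\begin{proof}
Embed $N:=T\rtimes H$ in some $\GL_n$, and put $B':=\GL_n/T$ and $c:=\set{\GL_n}^{-1}$. Since $T/A=N/(A\rtimes H)$, we have
\[\set{B(A\rtimes H)}=c\,\set{(T/A\times\GL_n)/N}.\]
Over a field, the twist of $T$ by an $H$-torsor is the unit group of an \'etale algebra. By Hilbert's Theorem 90, every $N$-torsor over a field is therefore induced, through $H\subseteq N$, from its associated $H$-torsor. By spreading out and noetherian induction, $\GL_n\to\GL_n/N$ is induced from $B'\to\GL_n/N$ over each piece of a finite stratification. So $(T/A\times\GL_n)/N$ and $(T/A\times B')/H$ are piecewise isomorphic.
\end{proof}

The $\ell$-th power map identifies $T/\mu_\ell^\Omega$ with $T$ as an $H$-variety. Comparing $A=\mu_\ell^\Omega$ with $A=1$, we get
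\begin{equation}\label{wreath}
\set{B(\mu_\ell^\Omega\rtimes H)}=\set{BH}.
\end{equation}
Likewise $\A^\Omega/(\mu_\ell^\Omega\rtimes H)\cong\A^\Omega/H$. So if $H$ acts faithfully on $\Omega$ and $BH$ is stably rational, then $B(\mu_\ell^\Omega\rtimes H)$ is stably rational.

\begin{proof}[Proof of Theorem \ref{example}]
By Saltman \cite{Sa}, there is an $\ell$-group $J$ such that $BJ$ has nonzero unramified Brauer group. Let $|J|=\ell^n$, and embed $J$ in a Sylow $\ell$-subgroup $H$ of the symmetric group on $\ell^n$ letters. The group $H$ is an iterated wreath product. It arises from the trivial group by $n$ steps $H'\mapsto\mu_\ell^\Omega\rtimes H'$, with $\Omega$ a faithful $H'$-set. Take one more step, with $H$ acting on itself by left translation:
\[G:=\mu_\ell^H\rtimes H.\]
By the preceding remarks, $\set{BG}=1$ and $BG$ is stably rational. So (1), (2) and (3) hold.

Let $1\neq\zeta\in\mu_\ell$, and let $g\in\mu_\ell^H$ take the value $\zeta$ on $J$ and $1$ elsewhere. Its centralizer is $C=\mu_\ell^H\rtimes J$, and $C\in\mc C_\ell(G)$. By (\ref{wreath}),
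\[H^{-2}_\ell(\set{BC})=H^{-2}_\ell(\set{BJ})\neq0.\]
By Theorem \ref{main}(a), $BG$ is not even built from motives with torsion-free cohomology. In particular, it is not mixed Tate.

It remains to exclude (4). Suppose that $CH^*(BG)/\ell\to CH^*(BG_E)/\ell$ is surjective for every finitely generated field $E/k$. Hemminger \cite{He} proved that Lannes's exact functor $T_{\Z/\ell}$ sends $CH^*(BG_E)/\ell$ to $\prod_\rho CH^*(BC_G(\rho)_E)/\ell$, where $\rho$ runs over the conjugacy classes of homomorphisms $\Z/\ell\to G$. His isomorphism is defined by pull-back along $\Z/\ell\times C_G(\rho)\to G$, so it commutes with field extensions. Surjectivity therefore holds for $C$, and hence for its retract $J$. This contradicts \cite[Corollary 3.1]{To}, by which it fails for a group with nontrivial unramified cohomology modulo $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Groups of order dividing $\ell^3$ clearly satisfy the hypothesis. In a group of order $\ell^4$, a normal subgroup of order $\ell^2$ has a centralizer of index at most $\ell$. It is thus central in a subgroup of order $\ell^3$, which is then abelian.

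(a) We may assume that $S\neq1$. Let $A\subseteq S$ be abelian of index $\ell$, let $g\in S\setminus A$, and let $H:=S/A$. The abstract semidirect product $\widetilde S:=A\rtimes\ang g$ surjects onto $S$ and onto $A\rtimes H$. Let it act on $\Gm$ through a character with kernel $A$. The kernels of the two surjections meet $A$ trivially, so they act freely. Thus $[\Gm/\widetilde S]$ is the complement of the zero section in a line bundle over $BS$, and also in one over $B(A\rtimes H)$. Dividing by $\L-1$ gives $\set{BS}=\set{B(A\rtimes H)}$.

A surjection $\Z[H]^n\to\on{Hom}(A,\Gm)$ embeds $A$ in $T:=T_1^n$, where $T_1:=\Gm^H$. The character lattice $M$ of $T/A$ has $\ell$-power index in $\Z[H]^n$. By the Diederichsen--Reiner theorem \cite{Re}, an $H$-lattice is a direct sum of copies of $\Z$, ideals of $\Z[\zeta_\ell]$, and nonsplit extensions of $\Z$ by such ideals. It is determined by the number of summands of each kind and by the Steinitz class of the kernel of the norm.

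For $M$, this kernel has $\ell$-power index in a free $\Z[\zeta_\ell]$-module. The only prime above $\ell$ is principal, so the Steinitz class is trivial. Comparing ranks, we get $M\cong\Z^a\oplus\Z[\zeta_\ell]^a\oplus\Z[H]^{n-a}$ for some $a$. In other words,
\[T/A\cong\Gm^a\times T_2,\qquad T_2:=(T_1/\Gm)^a\times T_1^{n-a}.\]
Both $(T/A\times B')/H$ and $(T\times B')/H$ are $\Gm^a$-torsors over $(T_2\times B')/H$, so they have the same class. By Lemma \ref{isogeny}, $\set{B(A\rtimes H)}=\set{BH}=1$.

(b) Every subgroup of $S$ satisfies the hypothesis of (a). By Theorem \ref{main}(a), $BS$ is built from motives with torsion-free cohomology. The covering $\GL_d/S\to\GL_d/G$ is finite \'etale of degree prime to $\ell$. So $M^c(\GL_d/G)$ is a summand of $M^c(\GL_d/S)$, and $BG$ is built from the same motives. Now apply Theorem \ref{main}(a) to $G$.
\end{proof}

\end{document}
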